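\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\title[Optimal regularity for a free boundary equation]{Optimal regularity for a free boundary Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Collins, Tong and Yau solved the equation $\det D^2v=v^{-(n+2)}(-v^\star)^{-k}$ on a convex body $P$, with $v^\star=0$ on $\del P$, in $C^{1,\alpha}(\ol P)$ for some $\alpha>0$. We prove that one can take $\alpha=\frac1{k+1}$ for every convex body and every $k>0$, and that no convex body allows a larger exponent. The free boundary of the Legendre dual problem is $C^{1,1}$ and separates from its tangent planes to order at most $2+\frac k2$; both statements are sharp. When $P$ is a polytope, we determine $D^2v$ up to constants near the faces of all dimensions, and show that the free boundary is $C^{2,\alpha}$.
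\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Tian and Yau \cite{TY}, the complement of a smooth anticanonical divisor in a Fano manifold carries a complete Calabi-Yau metric. If the divisor has several components, the model at infinity is governed by a real Monge-Amp\`ere equation. This was discovered by Collins and Li \cite{CL}, who treated two components. For more components, Collins, Tong and Yau \cite{CTY} were led to the problem
\begin{equation}\label{eq:main}
\begin{cases}
\det D^2v=v^{-(n+2)}(-v^\star)^{-k}&\text{in }P,\\
v^\star=0&\text{on }\del P,
\end{cases}
\qquad v^\star(y):=y\cdot\nabla v(y)-v(y).
\end{equation}
Here $k>0$, and $P\subset\R^n$ is a bounded open convex set containing the origin. By a \emph{solution} we mean a convex function $v\in C^\infty(P)\cap C^1(\ol P)$ satisfying \eqref{eq:main}, with $v>0$ on $\ol P$ and $v^\star<0$ in $P$. The Legendre transform $u(x)=\sup_{y\in P}(x\cdot y-v(y))$ solves $\det D^2u=(u^\star)^{n+2}(-u)^k$ in $\Omega=\{u<0\}$, and $\del\Omega$ is called the free boundary.

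The main theorem of \cite{CTY} states that \eqref{eq:main} has a solution in $C^{1,\alpha}(\ol P)$ for some $\alpha>0$. The same paper shows that $\del\Omega$ contains no segment. For a simplex it also expands $v$ at interior points of the facets, using the analysis of flat boundaries by Jhaveri and Savin \cite{JS}. It leaves open the behavior at the other faces and the finer regularity of $\del\Omega$.

Since then, the existence theorem has been extended by Collins and Firester \cite{CF}, again with an unspecified H\"older exponent, and to other pairs of cones by Collins, Firester and Tong \cite{CFT1,CFT2}. Li and Liu \cite{LL} have constructed the corresponding Calabi-Yau metrics. The closest work on regularity is that of Collins and Tong \cite{CT}. They found a monotonicity formula for optimal transport, and used it to determine the shape of sections at points where the domain is locally a pointed cone, and in certain cases with flat sides. Li, Liu, Ma and Zhang \cite{LLMZ} proved a quadratic splitting theorem for the model equation on $(0,\infty)^l\times\R^m$.

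Our main theorem gives the optimal regularity, with no assumption on $\del P$. Fix $R$ with $B_{1/R}\subset P\subset B_R$, and put $d(y)=\dist(y,\del P)$. The constants $c,C>0$, and those implicit in the two-sided bound $\sim$, depend only on $n,k,R$. In statements about polytopes they may also depend on the polytope.

\begin{theorem}\label{thm:main}
For every $P$ and every $k>0$, the equation \eqref{eq:main} has a solution in $C^\infty(P)\cap C^{1,\frac1{k+1}}(\ol P)$. In fact every solution satisfies $\|v\|_{C^{1,\frac1{k+1}}(\ol P)}\le C$ and
\begin{equation}\label{eq:estimates}
D^2v\ge cI,\qquad |D^2v|\sim\frac{-v^\star}{d},\qquad c\,d^{\frac n{n+k}}\le -v^\star\le C\,d^{\frac1{k+1}}.
\end{equation}
In particular $D^2v$ lies in weak $L^{1+\frac1k}(P)$. On the other hand, for every $P$, no solution belongs to $C^{1,\alpha}(\ol P)$ with $\alpha>\frac1{k+1}$, or to $W^{2,1+\frac1k}(P)$.
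\end{theorem}

\begin{remark}
For optimal transport between convex domains with constant densities, the potential is $C^{1,1-\eps}$, but the endpoint $C^{1,1}$ can fail at corners; see \cite{CT,CFT2}. No such loss occurs here.
\end{remark}

For polytopes we can say how the solution passes between the two rates in \eqref{eq:estimates}. Write $P=\bigcap_i\{\ell_i>0\}$, with one affine function $\ell_i$ for each facet and $\ell_i(0)=1$. Given $y\in P$, relabel successively so that, for $j=1,\dots,n+1$, the function $\ell_j$ has the smallest value at $y$ among the $\ell_i$ outside the linear span of $\ell_1,\dots,\ell_{j-1}$. Put
\[
d_j=\ell_j(y),\qquad t_j=\prod_{l=j}^n\Big(\frac{d_l}{d_{l+1}}\Big)^{\frac l{l+k}},\qquad t_{n+1}=1.
\]
For a simplex, the $d_j$ are just the values $\ell_i(y)$ in increasing order.

\begin{theorem}\label{thm:polytope}
If $P$ is a polytope, then at every $y\in P$,
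\[
-v^\star\sim t_1,\qquad D^2v\sim\sum_{j=1}^{n+1}\frac{t_j}{d_j}\,\nabla\ell_j\otimes\nabla\ell_j .
\]
\end{theorem}

Our last theorem concerns the free boundary.

\begin{theorem}\label{thm:free}
Let $v$ be a solution of \eqref{eq:main}.
\begin{enumerate}
\item The function $u$ and the hypersurface $\del\Omega=\nabla v(\del P)$ are $C^{1,1}$. If $y,y_0\in\del P$, $x=\nabla v(y)$ and $x_0=\nabla v(y_0)$, then
\begin{gather}
c|x-x_0|^{2+\frac k2}\le\dist(x,T_{x_0}\del\Omega)\le C|x-x_0|^2,\label{eq:convexity}\\
c|y-y_0|\le|x-x_0|\le C|y-y_0|^{\frac2{k+2}}.\label{eq:trace}
\end{gather}
\item Let $n\ge2$. The exponents $2+\frac k2$ and $\frac2{k+2}$ are optimal for every polytope. There is a convex body $P$ for which no open subset of $\del\Omega$ is $C^2$.
\item If $P$ is a polytope, then $u\in C^{2,\alpha}(\ol\Omega)$ and $\del\Omega\in C^{2,\alpha}$ for some $\alpha>0$.
\end{enumerate}
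\end{theorem}

\begin{remark}
We do not determine the best exponent in (3). For $u$ it cannot exceed $k/n$, as one sees by applying Theorem~\ref{thm:polytope} along the segment from the origin to a vertex.
\end{remark}

The proofs use the homogenization $\varphi$ of $v$, whose gradient maps a cone onto a half-space with inner normal $e$. The central estimate is $|D^2\varphi|\le C\varphi_{ee}$. Second derivative bounds are well known in directions $\xi$ along which the domain is invariant \cite{Caf,JS,CT,LLMZ}. A general convex cone has no such directions, even locally. We use instead the average of the translates of $\varphi$ in two directions $be\pm\xi$ pointing into the cone, which is still a subsolution. It shows that the width of a dual section of height $h$ in the direction $\xi$ decays like $h^{1/2}$, up to an error controlled by the width in the direction $e$. By the monotonicity formula of \cite{CT}, the latter decays strictly more slowly when $k>0$, so it dominates at all scales.

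Section~\ref{sec:motivation} recalls the problem on the cone. Section~\ref{sec:sections} contains the estimates for sections and second differences. Theorems~\ref{thm:main}, \ref{thm:polytope} and \ref{thm:free} are proved in Sections~\ref{sec:proof}, \ref{sec:polytopes} and \ref{sec:free}.

\section{Geometric motivation and setup}\label{sec:motivation}

Let $N=n+1$, $m=1+\frac N{N+k}$ and $e=(0,\dots,0,1)\in\R^N$. For $X\in\R^N$ write $t=X\cdot e$. Set
\[
K=\{(\lambda y,\lambda):y\in P,\ \lambda>0\},\qquad H=\{t>0\},\qquad \varphi(\lambda y,\lambda)=c_0(\lambda v(y))^m .
\]
We abbreviate $Q(\xi,\xi)$ to $Q[\xi]$. Differentiation gives
\begin{equation}\label{eq:grad}
\nabla\varphi(\lambda y,\lambda)=c_0m(\lambda v)^{m-1}(\nabla v,-v^\star),
\end{equation}
and, at $Y=(y,1)$, for $\eta\in\R^n$ and $\beta\in\R$,
\begin{equation}\label{eq:hess}
D^2\varphi[(\eta,0)+\beta Y]=c_0mv^{m-2}\big(vD^2v[\eta]+(m-1)(\eta\cdot\nabla v+\beta v)^2\big).
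\end{equation}
Thus $\varphi\in C^1(\ol K)$ and $D^2\varphi>0$ in $K$. As in \cite[Proposition 5.1]{CTY}, a suitable choice of $c_0=c_0(n,k)$ gives
\begin{equation}\label{eq:cone}
\varphi_e^k\det D^2\varphi=1\text{ in }K,\qquad \varphi_e=0\text{ on }\del K .
\end{equation}

When $P$ is a simplex, $\varphi$ is the potential of the generalized Calabi ansatz of \cite{CL,CTY}. The Hessian $D^2\varphi$ is the metric on the base, and $\varphi_e$ is the scale of the compact Calabi-Yau factor. In the model with $l$ divisors, $\varphi_e$ is homogeneous of degree $\frac l{l+k}$. These are the exponents in Theorem~\ref{thm:polytope}, which therefore confirms the inductive picture of those papers, up to constants, on all strata.

Since $Y\cdot\nabla\varphi=m\varphi$, the map $\nabla\varphi:\ol K\to\ol H$ is proper. It sends $\del K$ into $\del H$, and it is an injective local diffeomorphism from $K$ to $H$. Hence $\nabla\varphi(K)$ is open and closed in $H$, so $\nabla\varphi(K)=H$ and $\nabla\varphi(\ol K)=\ol H$. The Legendre transform $\psi(X)=\sup_{Y\in K}(X\cdot Y-\varphi(Y))$ is homogeneous of degree $\frac m{m-1}$, is positive on $\ol H\setminus\{0\}$, and solves $\det D^2\psi=t^k$ in $H$.

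It is convenient to work on the graph
\[
\Gamma=\{p=(X_p,Y_p):Y_p\in\ol K,\ X_p=\nabla\varphi(Y_p)\}.
\]
Put $t_p=X_p\cdot e$ and $\del\Gamma=\{t_p=0\}$. The other points of $\Gamma$ are called interior. We denote the vertex $(0,0)$ by $o$. By \eqref{eq:cone}, $dY$ and $t^kdX$ define the same measure $\mu$ on $\Gamma$.

\section{Sections and second differences}\label{sec:sections}

In this section all constants depend only on $n$ and $k$.

\subsection{The geometry of sections}
The first two lemmas are versions of estimates of Caffarelli \cite{Caf} and Jhaveri-Savin \cite{JS}; see also \cite[Section 2]{CT}. We give short direct proofs. For $p,q\in\Gamma$ and $h>0$ define
\begin{gather*}
\rho(p,q)=(X_q-X_p)\cdot(Y_q-Y_p),\qquad D_h(p)=\{q:\rho(p,q)\le h\},\qquad V_p(h)=\mu(D_h(p)),\\
\varphi^p(\xi)=\varphi(Y_p+\xi)-\varphi(Y_p)-X_p\cdot\xi,\qquad S_h(p)=\{\xi\in\ol K-Y_p:\varphi^p(\xi)\le h\},\\
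\psi^p(\zeta)=\psi(X_p+\zeta)-\psi(X_p)-Y_p\cdot\zeta,\qquad S^*_h(p)=\{\zeta\in\ol H-X_p:\psi^p(\zeta)\le h\}.
\end{gather*}
We omit $p$ when it is fixed. The sections $S_h$ and $S^*_h$ are convex bodies containing $0$. By Legendre duality,
\begin{equation}\label{eq:young}
\rho(p,q)=\varphi^p(Y_q-Y_p)+\psi^p(X_q-X_p),\qquad \zeta\cdot\xi\le2h\ \text{ on }S_h^*\times S_h .
\end{equation}
Convexity gives $\rho(p,q)\le\varphi^p(2(Y_q-Y_p))$ whenever the right side is defined, and likewise for $\psi$. So the projections of $D_h$ satisfy
\begin{equation}\label{eq:sandwich}
\tfrac12S_h\subset Y(D_h)-Y_p\subset S_h,\qquad \tfrac12S^*_h\subset X(D_h)-X_p\subset S^*_h .
\end{equation}
If a subset of $\ol H$ is contracted by a factor $\theta\le1$ towards a point of $\ol H$, it retains at least the fraction $\theta^{N+k}$ of its measure. Also $\theta S_h\subset S_{\theta h}$. Therefore
\begin{equation}\label{eq:doubling}
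V(h)\le |S_h|,\ \mu(X_p+S_h^*)\le2^{N+k}V(h),\qquad V(\theta h)\ge c\,\theta^NV(h).
\end{equation}

\begin{lem}\label{lem:pairing}
If $\zeta\in S^*_h$ and $\xi\in S_h$, then $|\zeta\cdot\xi|\le Ch$.
\end{lem}
\begin{proof}
Fix $\eps>0$ with $2^{N+k+1}(1-(1-\eps)^{N+k})<1$. By \eqref{eq:doubling}, each of the conditions
\[
X_q-X_p\in\eps\zeta+(1-\eps)S_h^*,\qquad Y_q-Y_p\in\eps\xi+(1-\eps)S_h
\]
fails on less than half of $D_h$ in measure. Choose $q$ satisfying both. Expanding the product and using \eqref{eq:young}, we get $0\le\rho(p,q)\le\eps^2\zeta\cdot\xi+2h$. The upper bound for $\zeta\cdot\xi$ is in \eqref{eq:young}.
\end{proof}

Write $\widehat S$ for the convex hull of $S\cup(-S)$, and $S^\circ$ for the polar of $S$. We measure sections by the norms
\[
\|\xi\|_{p,h}=\max_{\zeta\in S^*_h(p)}|\zeta\cdot\xi|,\qquad \|\zeta\|^*_{p,h}=\max_{\xi\in S_h(p)}|\zeta\cdot\xi|,
\]
and we put $\tau_p(h)=\|e\|_{p,h}$. At an interior point $q$, Taylor expansion of $\psi$ shows that
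\begin{equation}\label{eq:limit}
\lim_{h\to0}h^{-1}\|\xi\|_{q,h}^2=2D^2\varphi(Y_q)[\xi].
\end{equation}

\begin{lem}\label{lem:sections}
There are $C_1\ge1$ and $\sigma>0$ such that the following hold for $p\in\Gamma$, $h>0$ and $0<\theta\le1$.
\begin{enumerate}
\item We have $\rho(q,q')\le C_1(\rho(p,q)+\rho(p,q'))$. The map $\nabla\varphi:\ol K\to\ol H$ is a homeomorphism, so that $\psi\in C^1(\ol H)$. Moreover $\varphi^p(Y_q-Y_p)\sim\psi^p(X_q-X_p)\sim\rho(p,q)$.
\item If $(X_q-X_p)\cdot\xi\le h$ for all $\xi\in S_h$, or if $\zeta\cdot(Y_q-Y_p)\le h$ for all $\zeta\in S^*_h$, then $q\in D_h$.
\item We have $h(\widehat S_h)^\circ\subset\widehat S_h^*\subset Ch(\widehat S_h)^\circ$. Thus $h^{-1}\|\cdot\|_h$ is comparable to the dual norm of $\|\cdot\|_h^*$, and $h|\zeta\cdot\xi|\le\|\zeta\|_h^*\|\xi\|_h$.
\item We have $\theta\|\cdot\|_h\le\|\cdot\|_{\theta h}\le C\theta^\sigma\|\cdot\|_h$. If $q\in D_h(p)$, then $\|\cdot\|_{q,h}\sim\|\cdot\|_{p,h}$ and $V_q(h)\sim V_p(h)$. The same holds for $\|\cdot\|^*$.
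\item We have $V(h)\sim(t_p+\tau(h))^k|\widehat S^*_h|\sim h^N/|\widehat S_h^*|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For the first claim, expand $\rho(q,q')$ around $p$ and apply Lemma~\ref{lem:pairing} to the two cross terms.

Next fix $X\in\del H$ and $\zeta\in H$, and let $q_s$ be the interior point over $X+s\zeta$. Along a sequence $s\to0$, the points $q_s$ converge to some $p'$ over $X$. Any $q$ over $X$ has $\rho(p',q)=0$, so Lemma~\ref{lem:pairing} gives
\[
s|\zeta\cdot(Y_q-Y_{p'})|\le C\rho(p',q_s)=o(s).
\]
Hence $\zeta\cdot Y_q$ is the same for all $q$ over $X$. As $\zeta\in H$ is arbitrary, $\nabla\varphi$ is injective. Being proper, it is a homeomorphism.

Finally, let $\phi(s)=\varphi^p(s(Y_q-Y_p))$, so that $\phi'(1)=\rho(p,q)$. Let $q'$ correspond to $s=1-\eps$. Then $\rho(p,q')\le\phi'(1-\eps)\le\phi(1)/\eps$ and $\rho(q',q)\le\eps\rho(p,q)$. Taking $\eps=1/(2C_1)$ gives $\rho(p,q)\le C\phi(1)$. The same argument applies to $\psi$, and the reverse bounds follow from \eqref{eq:young}.

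(2) Suppose $\rho(p,q)>h$. In the first case, there are $s<1$ and $q'$ with $X_{q'}-X_p=s(X_q-X_p)$ and $\rho(p,q')=h$. Then $Y_{q'}-Y_p\in S_h$, so $h\le sh$, which is absurd. The second case is symmetric.

(3) The second inclusion is Lemma~\ref{lem:pairing}. For any $\zeta$, one of $X_p\pm\zeta$ lies in $\ol H$, so the first follows from (2).

(4) By (1) and \eqref{eq:young}, the function $\phi$ above satisfies $\phi(s)\le(1-\sigma)s\phi'(s)$ for some $\sigma>0$. Hence $\theta^{1-\sigma}S_h\subset S_{\theta h}$, and similarly for $S^*$. This gives the lower bounds for both norms, and the upper bounds follow by the duality (3). The comparison of $p$ with $q$ follows from (1), because $\|\xi\|_{p,h}\sim\osc_{D_h(p)}\xi\cdot X$ by \eqref{eq:sandwich}, and similarly for $\|\cdot\|^*$.

(5) John's lemma gives $|\widehat S_h|\sim|S_h|$ and $|\widehat S^*_h|\sim|S^*_h|$. Together with (3) it gives $|\widehat S_h||\widehat S_h^*|\sim h^N$. The maximum of $t$ on the convex set $X_p+S^*_h$ is comparable to $t_p+\tau(h)$, and the mean of $t^k$ there is comparable to its maximum. Now use \eqref{eq:doubling}.
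\end{proof}

The next lemma is a consequence of the monotonicity formula of Collins and Tong \cite[Theorem 3.1]{CT}. We repeat their computation with a cutoff function. Put
\[
a=\frac N{2N+k}<\frac12 .
\]

\begin{lem}\label{lem:mono}
If $p\in\del\Gamma$ and $0<\theta\le1$, then $\tau(\theta h)\ge c\,\theta^a\tau(h)$.
\end{lem}
\begin{proof}
Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Write $\rho=\rho(p,\cdot)$ and $I(h)=\int\chi(\rho/h)\,d\mu$, so that $I(h)\sim V(h)$. The functions $\rho_1=D^2\varphi[Y-Y_p]$ and $\rho_2=D^2\psi[X-X_p]$ satisfy $\rho_1\rho_2\ge\rho^2$.

On a bounded convex set, a convex function with bounded gradient has integrable Hessian. So the divergence theorem applies to $\chi(\rho/h)(Y-Y_p)$ on $K$ and to $\chi(\rho/h)t^k(X-X_p)$ on $H$. The outward flux of the first field is non-negative, and that of the second is zero. Thus
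\[
\int|\chi'(\rho/h)|(\rho+\rho_1)\,d\mu\le NhI,\qquad \int|\chi'(\rho/h)|(\rho+\rho_2)\,d\mu=(N+k)hI .
\]
Define $\kappa$ by $\frac1\kappa=\frac1N+\frac1{N+k}$. Then
\[
\frac{\rho+\rho_1}{N^2}+\frac{\rho+\rho_2}{(N+k)^2}\ge\frac\rho{\kappa^2},
\]
and we obtain $h^2I'=\int|\chi'(\rho/h)|\rho\,d\mu\le\kappa hI$. Hence $V(\theta h)\ge c\,\theta^\kappa V(h)$. By Lemma~\ref{lem:sections}(5) we have $V^2\sim h^N\tau^k$. Since $2\kappa-N=ka$, the lemma follows.
\end{proof}

\subsection{A local maximum principle}
We need a form of the Caffarelli-Guti\'errez local maximum principle \cite{CG} that holds up to the boundary. The proof uses the method of sliding paraboloids, as in \cite{Cab,Sav}. Let $(\Phi,U,w,U',w')$ stand for either $(\varphi,K,1,H,t^k)$ or $(\psi,H,t^k,K,1)$. In both cases $w'(\nabla\Phi)\det D^2\Phi=w$ in $U$ and $\nabla\Phi(U)=U'$. We identify $\Gamma$ with $\ol U$.

\begin{prop}\label{prop:max}
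Suppose that the translates of $D_h(p)$ by two vectors $\omega_\pm$ lie in $\ol U$. If $\Phi=\psi$, suppose also that $\omega_\pm\perp e$. Let
\[
f=\tfrac12\big(\Phi(\cdot+\omega_+)+\Phi(\cdot+\omega_-)\big)-\Phi+\mathrm{const}.
\]
Then $f(p)\le CV_p(h)^{-1}\int_{D_h(p)}f_+\,d\mu$.
\end{prop}
\begin{proof}
The operator $\mathcal F(\Phi)=\log\det D^2\Phi+\log w'(\nabla\Phi)$ is concave, and both translates solve $\mathcal F=\log w$. So $\tilde\Phi=\Phi+f$ has gradient in $\ol{U'}$, and it satisfies $\mathcal F(\tilde\Phi)\ge\log w$ on any open subset of $U$ contained in $D_h(p)$.

We claim that if $f(q)>0$ and $f\le\Lambda f(q)$ on $D_{h'}(q)\subset D_h(p)$, then
\begin{equation}\label{eq:density}
\int_{D_{h'}(q)}f_+\,d\mu\ge c_\Lambda f(q)V_q(h').
\end{equation}
Let $\eps>0$ be small and $\lambda=f(q)/(2\eps h')$. Take an interior point $q'\in D_{\eps h'}(q)$. Let $l$ be the tangent plane of $\Phi$ at $q'$, and let $Z\in U'$ be its slope. Let $z$ maximize $f-\lambda(\Phi-l)$ over $D_{h'}(q)$. The value at $q$ is at least $f(q)/2$, so
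\[
f(z)\ge f(q)/2,\qquad (\Phi-l)(z)\le2\Lambda\eps h'.
\]
By Lemma~\ref{lem:sections}(1), $\rho(q,z)<h'$ if $\eps$ is small in terms of $\Lambda$. Put $\Psi=\Phi-f/\lambda$. Then $z$ is a local minimum of $\Psi-l$ in $\ol U$, so $(\nabla\Psi(z)-Z)\cdot(z'-z)\ge0$ for all $z'\in\ol U$.

Now $\Phi=(\tilde\Phi+\lambda\Psi)/(1+\lambda)$. Hence the point $Z'=(\nabla\tilde\Phi(z)+\lambda Z)/(1+\lambda)$, which lies in $U'$, satisfies
\[
(\nabla\Phi(z)-Z')\cdot(z'-z)\ge0\qquad\text{for all }z'\in\ol U .
\]
So $z$ minimizes the convex function $\Phi(z')-Z'\cdot z'$ on $\ol U$. As $Z'\in\nabla\Phi(U)$, this forces $z\in U$. Consequently $\nabla\Psi(z)=Z$ and $D^2\Psi(z)\ge0$. The concavity of $\mathcal F$ now gives $w'(\nabla\Psi)\det D^2\Psi\le w$ at $z$. Letting $q'$ vary and applying the area formula to $\nabla\Psi$, we find
\[
V_q(\eps h')\le\mu\big(D_{h'}(q)\cap\{f\ge f(q)/2\}\big).
\]
This proves \eqref{eq:density}.

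To finish, assume $f(p)>0$. Put $\delta=1/(2C_1)$, $\Lambda=\delta^{-N}$, $h_j=\delta^{j+1}h$ and $p_0=p$. As long as it is possible, choose $p_{j+1}\in D_{h_j}(p_j)$ with $f(p_{j+1})>\Lambda f(p_j)$. Each $D_{h_j}(p_j)$ lies in $D_h(p)$, because $\sum_iC_1^{i+1}h_i\le h$. Since $f$ is bounded there, the process stops at some $j$. Then \eqref{eq:density}, \eqref{eq:doubling} and Lemma~\ref{lem:sections}(4) give
\[
\int_{D_h(p)}f_+\,d\mu\ge c\Lambda^jf(p)\,\delta^{Nj}V_p(h)=cf(p)V_p(h).\qedhere
\]
\end{proof}

\subsection{Second differences}
The normalized inner normals of $K$ form the set
\[
\mathcal N=\{\nu:\nu\cdot e=1,\ \nu\cdot Y\ge0\text{ on }K\}=\{(-z,1):z\in P^\circ\}.
\]
Let $b_{p,h}(\xi)$ be the supremum of $|\nu\cdot\xi|$ over those $\nu\in\mathcal N$ for which $\nu\cdot Y$ vanishes somewhere on $D_h(p)$. If there are none, set $b_{p,h}(\xi)=0$.

\begin{prop}\label{prop:decay}
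For $p\in\Gamma$, $h>0$ and $0<\theta\le1$,
\begin{align}
\|\xi\|_{\theta h}&\le C\big(\theta^{1/2}\|\xi\|_h+b_{p,h}(\xi)\,\tau(h)\big)&&\text{for all }\xi,\label{eq:decay}\\
\|\zeta\|^*_{\theta h}&\le C\theta^{1/2}\|\zeta\|^*_h&&\text{for all }\zeta\perp e.\label{eq:dualdecay}
\end{align}
\end{prop}
\begin{proof}
Let $\xi\ne0$. We first show that
\begin{equation}\label{eq:mean}
\int_{Y_p+S_h}\varphi_{\xi\xi}\,dY\le CV(h)\|\xi\|_h^2/h .
\end{equation}
By Lemma~\ref{lem:sections}(1) and (4), the oscillation of $\varphi_\xi$ on $Y_p+S_h$ is at most $C\|\xi\|_h$. Integration along lines bounds the left side by $C\|\xi\|_h|\xi|\mathcal A$, where $\mathcal A$ is the area of the projection of $S_h$ to $\xi^\perp$. By Lemma~\ref{lem:sections}(3), $h\xi/\|\xi\|_h\in\widehat S_h\subset S_h-S_h$. So $S_h$ has a chord parallel to $\xi$ of length $h|\xi|/\|\xi\|_h$. By convexity, this length times $\mathcal A$ is at most $N|S_h|$. This proves \eqref{eq:mean}.

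Write $b=b_{p,h}(\xi)$, $\tau=\tau(h)$ and $\delta=1/(3C_1)$. For a small constant $\eps$, put
\[
s=\frac{\eps\theta h}{\theta^{1/2}\|\xi\|_h+b\tau},\qquad\omega_\pm=s(be\pm\xi).
\]
Then $\|\omega_\pm\|_{p,h}\le2\eps h$. Let $q$ be an interior point with $\rho(p,q)<2\delta h$. For small $\eps$ we have $\|\omega_\pm\|_{q,\delta h}\le\delta h$. By Lemma~\ref{lem:sections}(2), the segment from $Y_q$ to $Y_q+\omega_\pm$ stays in $Y(D_{\delta h}(q))\subset Y(D_h(p))$ for as long as it stays in $\ol K$. It cannot reach $\del K$, since a normal $\nu\in\mathcal N$ at the point of contact would satisfy both $\nu\cdot Y_q>0$ and $\nu\cdot\omega_\pm\ge0$. By continuity,
\[
Y(D_{\delta h}(p))+\omega_\pm\subset Y_p+S_h .
\]

We may therefore apply Proposition~\ref{prop:max} on $D_{\delta h}(p)$. In the variable $z=Y-Y_p$, take
\[
f(z)=\Big[\tfrac12\varphi^p(z+\omega_+)+\tfrac12\varphi^p(z+\omega_-)-\varphi^p(z+sbe)\Big]+\Big[\varphi^p(z+sbe)-\varphi^p(z)\Big].
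\]
The second bracket is at most $Csb\tau$. The first equals
\[
\frac{s^2}2\int_{-1}^1(1-|\beta|)\,\varphi_{\xi\xi}(Y+sbe+\beta s\xi)\,d\beta ,
\]
so by \eqref{eq:mean} its mean over $D_{\delta h}(p)$ is at most $Cs^2\|\xi\|_h^2/h$. We conclude that
\[
\varphi^p(\omega_+)+\varphi^p(\omega_-)\le C\big(s^2\|\xi\|_h^2/h+sb\tau\big)\le C\eps\theta h\le\theta h .
\]
Hence $\omega_\pm\in S_{\theta h}$, and Lemma~\ref{lem:pairing} gives $2s\|\xi\|_{\theta h}=\|\omega_+-\omega_-\|_{\theta h}\le C\theta h$. This is \eqref{eq:decay}.

For \eqref{eq:dualdecay}, use the same argument for $\psi$, with $\omega_\pm=\pm s\zeta$ and $b=0$. These translations preserve $\ol H$. The analogue of \eqref{eq:mean} is
\[
\int_{X_p+S_h^*}\psi_{\zeta\zeta}\,t^kdX\le C(t_p+\tau)^k|S_h^*|\,(\|\zeta\|_h^*)^2/h\le CV(h)(\|\zeta\|_h^*)^2/h,
\]
where the last step is Lemma~\ref{lem:sections}(5).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

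\subsection{Sections at the boundary}
Note that $\max_{\nu\in\mathcal N}|\nu\cdot\xi|\sim|\xi|$.

\begin{prop}\label{prop:shape}
Let $p\in\del\Gamma$, $h>0$ and $0<\theta\le1$. For all $\xi\in\R^N$ and $\nu\in\mathcal N$,
\begin{align}
\|\xi\|_h&\le C\tau(h)|\xi|,\label{eq:key}\\
\|\nu\|_h^*&\le C\big(h/\tau(h)+\nu\cdot Y_p\big),\label{eq:normal}\\
\|\xi\|_{\theta h}&\ge c\,\theta^{1/2}\|\xi\|_h.\label{eq:lower}
\end{align}
\end{prop}
\begin{proof}
Put $F(h)=\|\xi\|_{p,h}/\tau_p(h)$. By \eqref{eq:decay} and Lemma~\ref{lem:mono},
\[
F(\theta h)\le C\theta^{\frac12-a}F(h)+C\theta^{-a}|\xi| .
\]
As $a<\frac12$, there is a fixed $\theta_*$ such that $F(h)\le\frac12F(h/\theta_*)+C|\xi|$ for all $h$. For $h\ge\rho(o,p)$, Lemma~\ref{lem:sections}(4) shows that $F(h)$ is comparable to the corresponding ratio at $o$, which is independent of $h$ by homogeneity. So $F$ is bounded as $h\to\infty$, and iteration gives \eqref{eq:key}.

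Next choose $\zeta_0\in S^*_h$ with $\zeta_0\cdot e=\tau:=\tau(h)$. The vector $\zeta=\zeta_0-\tau\nu$ is orthogonal to $e$. For $\xi\in S_h$ we have $\nu\cdot(Y_p+\xi)\ge0$, so $\zeta\cdot\xi\le\Lambda h$ with $\Lambda=2+\tau\,\nu\cdot Y_p/h$. By Lemma~\ref{lem:sections}(2), $\zeta/\Lambda\in S^*_h$. Thus $\tau\nu\in(1+\Lambda)\widehat S_h^*$, and Lemma~\ref{lem:pairing} gives \eqref{eq:normal}.

Finally take $\nu\in\mathcal N$ with $\nu\cdot Y_p=0$. Decompose an arbitrary vector as $\zeta=\zeta_1+\zeta_2$, where $\zeta_2=(\zeta\cdot e)\nu$ and $\zeta_1\perp e$. Lemma~\ref{lem:sections}(3) gives $|\zeta\cdot e|\le\|\zeta\|_h^*\tau(h)/h$. By \eqref{eq:normal} and Lemma~\ref{lem:mono},
\[
\|\zeta_2\|^*_{\theta h}\le C\theta^{1-a}\|\zeta\|_h^* .
\]
The case $\theta=1$ shows that $\|\zeta_1\|^*_h\le C\|\zeta\|^*_h$. Applying \eqref{eq:dualdecay} to $\zeta_1$, we obtain $\|\zeta\|^*_{\theta h}\le C\theta^{1/2}\|\zeta\|^*_h$ for every $\zeta$. This is dual to \eqref{eq:lower}.
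\end{proof}

\subsection{Pointwise estimates}
Each point of $K$ has the form $Y_p+se$ with $p\in\del\Gamma$ and $s>0$. We call $p$ its \emph{foot}. For fixed $p$, put
\[
T(s)=\varphi_e(Y_p+se),\qquad h(s)=sT(s),\qquad Q_s=D^2\varphi(Y_p+se).
\]
Then $T$ is increasing and $\det Q_s=T(s)^{-k}$. By Lemma~\ref{lem:sections}(1), the function $\phi(s)=\varphi^p(se)$ satisfies $\phi\le h=s\phi'\le C\phi$. Hence $h(2s)\le Ch(s)$.

\begin{prop}\label{prop:pointwise}
For $p\in\del\Gamma$ and $s>0$, the following hold.
\begin{enumerate}
\item $\tau(h(s))\sim T(s)$ and $Q_s[\xi]\sim\|\xi\|^2_{h(s)}/h(s)$. In particular $Q_{s'}\sim Q_s$ for $s/2\le s'\le s$.
\item $|Q_s|\sim Q_s[e]\sim T(s)/s$.
\item $D^2\varphi\ge cQ_s$ at all interior points of $D_{h(s)}(p)$. In particular $Q_{s'}\ge cQ_s$ for $s'\le s$.
\item If $\nu\in\mathcal N$ and $\nu\cdot Y_p\le s$, then $Q_s\ge c\,\frac{T(s)}s\,\nu\otimes\nu$.
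\end{enumerate}
\end{prop}
\begin{proof}
Let $Y_q=Y_p+se$ and $h=h(s)=\rho(p,q)$. Then $T(s)\le\tau_p(h)$, and $s\tau_p(h)\le Ch$ by Lemma~\ref{lem:pairing}. By Lemma~\ref{lem:sections}(4), $\tau_q(\delta h)<t_q$ for a small fixed $\delta$. So $D_{\delta h}(q)$ does not meet $\del\Gamma$, and $b_{q,\delta h}=0$. Now \eqref{eq:decay} at $q$ and \eqref{eq:limit} give $Q_s[\xi]\le C\|\xi\|_{p,h}^2/h$.

By John's lemma, $\|\cdot\|_{p,h}^2/h$ is comparable to a quadratic form $Q$. By Lemma~\ref{lem:sections}(5),
\[
\det Q\sim h^{-N}|\widehat S^*_h|^2\sim T(s)^{-k}=\det Q_s .
\]
Together with $Q_s\le CQ$, this proves (1). Then (2) follows from \eqref{eq:key}, and (4) follows from \eqref{eq:normal} and Lemma~\ref{lem:sections}(3).

For (3), let $q'\in D_h(p)$ be an interior point with foot $p'$. As $\varphi^p$ increases in the direction $e$, we have $Y_{p'}-Y_p\in S_h(p)$. Hence $\rho(p,p')\le Ch$ and $h':=\rho(p',q')\le Ch$. By (1) at $p'$, \eqref{eq:lower} and Lemma~\ref{lem:sections}(4),
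\[
D^2\varphi(Y_{q'})[\xi]\sim\|\xi\|^2_{p',h'}/h'\ge c\|\xi\|_{p',Ch}^2/h\sim Q_s[\xi].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution exists by \cite[Theorem 1.1]{CTY}. Let $v$ be any solution.

At $p=o$, Proposition~\ref{prop:pointwise}(2) and (4) give $Q_1\sim T(1)I$. Since $\det Q_1=T(1)^{-k}$, we get $T(1)\sim1$ and $\|\cdot\|_{o,1}\sim|\cdot|$. By Lemma~\ref{lem:sections}(2) and (3), the set $Y(D_1(o))$ contains $\ol K\cap B_c$, while $S_1(o)$ and $S_1^*(o)$ lie in $B_C$. Using homogeneity, \eqref{eq:grad} and Proposition~\ref{prop:pointwise}(3), we deduce that
\begin{equation}\label{eq:apriori}
v\sim1,\qquad|\nabla v|\le C,\qquad D^2\varphi(Y)\ge c|Y|^{m-2}I .
\end{equation}

Let $y\in P$ and write $(y,1)=Y_p+se$. Then $1-s$ is the gauge of $P$ at $y$, so $s\sim d(y)$. Also $T(s)\sim-v^\star(y)$. Minimizing \eqref{eq:hess} over $\beta$ gives $D^2v\ge cI$. Using \eqref{eq:hess} again, together with Proposition~\ref{prop:pointwise}(2), we find
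\begin{equation}\label{eq:restrict}
D^2v[\eta]\sim Q_s[(\eta,0)],\qquad|D^2v|\sim|Q_s|\sim-v^\star/d .
\end{equation}
Since $\det D^2v\sim(-v^\star)^{-k}$, it follows that
\[
c\,\frac{-v^\star}d\le(-v^\star)^{-k}\le C\Big(\frac{-v^\star}d\Big)^n .
\]
This proves \eqref{eq:estimates}. In particular $|D^2v|\le Cd^{-\frac k{k+1}}$, which gives the weak $L^{1+\frac1k}$ bound. Given $y,y'\in\ol P$ with $\eps=|y-y'|\le1$, integrate this estimate along the polygonal path through $y$, $(1-\eps)y$, $(1-\eps)y'$ and $y'$. The result is $|\nabla v(y)-\nabla v(y')|\le C\eps^{\frac1{k+1}}$.

It remains to prove optimality. We have $u(0)=-\min v\le-c$ and $\Omega\subset B_C$, so $|\{-\lambda<u<0\}|\le C\lambda$ by convexity. The change of variables $x=\nabla v(y)$ gives
\[
|\{-v^\star<\lambda\}|\le C\int_{\{-\lambda<u<0\}}(-u)^k\,dx\le C\lambda^{k+1}.
\]
For small $\delta$, the layer $\{\delta<d<2\delta\}$ has volume comparable to $\delta$. On at least half of it we therefore have $-v^\star\ge c\delta^{\frac1{k+1}}$, and hence $|D^2v|\ge c\delta^{-\frac k{k+1}}$. Since $v^\star=0$ on $\del P$, the first inequality excludes $C^{1,\alpha}$ for $\alpha>\frac1{k+1}$. The second shows that each dyadic layer contributes at least $c$ to $\int_P|D^2v|^{1+\frac1k}$.
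\end{proof}

\section{Polytopes}\label{sec:polytopes}

Let $P$ be a polytope. Define $\nu_i\in\mathcal N$ by $\nu_i\cdot(y,1)=\ell_i(y)$. These vectors span $\R^N$, and their convex hull is $\mathcal N$.

\begin{lem}\label{lem:face}
There is $\theta_0>0$ with the following property. Let $p\in\del\Gamma$ and $s>0$, and let $\xi$ be orthogonal to every $\nu_i$ with $\nu_i\cdot Y_p<s/2$. Then the other functions $\nu_i\cdot Y$ are positive on $D_{\theta_0h(s)}(p)$, and $D^2\varphi[\xi]\le CQ_s[\xi]$ at the interior points of this set. Moreover $Q_{s'}[\xi]\sim Q_s[\xi]$ for all $s'\le s$.
\end{lem}
\begin{proof}
Let $h=h(s)$. If $\nu_i\cdot Y_p\ge s/2$, then \eqref{eq:normal} and Lemma~\ref{lem:sections}(4) give
\[
\|\nu_i\|^*_{\theta h}\le C\theta^\sigma\,\nu_i\cdot Y_p<\nu_i\cdot Y_p
\]
for a small fixed $\theta$. So $\nu_i\cdot Y>0$ on $D_{\theta h}(p)$. Put $\theta_0=\theta/(2C_1)$. For every $q\in D_{\theta_0h}(p)$ we then have $b_{q,\theta_0h}(\xi)=0$. By \eqref{eq:decay} and Lemma~\ref{lem:sections}(4),
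\[
\|\xi\|^2_{q,h'}/h'\le CQ_s[\xi]\qquad\text{for all }h'\le h .
\]
Letting $h'\to0$ gives the bound for $D^2\varphi[\xi]$. Taking $q=p$ and $h'=h(s')$ gives $Q_{s'}[\xi]\le CQ_s[\xi]$. The reverse inequality is Proposition~\ref{prop:pointwise}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
With the labeling of the introduction, $\nu_1,\dots,\nu_N$ is a basis, so $d_1\le\dots\le d_N\sim1$. The foot $p$ of $(y,1)$ satisfies $(y,1)=Y_p+d_1e$, and thus $\nu_i\cdot Y_p=\ell_i(y)-d_1$. Let $W_j$ be the span of $\nu_1,\dots,\nu_j$, and let $E_j=W_j^\perp$. We claim that, for $0\le j\le n$,
\begin{equation}\label{eq:frozen}
Q_s\sim Q_{d_{j+1}}\text{ on }E_j\qquad\text{for }d_1\le s\le d_{j+1}.
\end{equation}
If $d_{j+1}\le2d_1$, this is Proposition~\ref{prop:pointwise}(1). Otherwise every $\nu_i\notin W_j$ has $\nu_i\cdot Y_p\ge d_{j+1}/2$, and Lemma~\ref{lem:face} applies.

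For $s\ge d_j$ and $\xi\in W_j$, Proposition~\ref{prop:pointwise}(2) and (4) give
\[
\min_{\eta\in E_j}Q_s[\xi+\eta]\sim\frac{T(s)}s|\xi|^2 .
\]
The left side is the Schur complement of $Q_s|_{E_j}$. Therefore
\[
T(s)^{-k}=\det Q_s\sim\Big(\frac{T(s)}s\Big)^j\det(Q_s|_{E_j}).
\]
For $j=N$ this gives $T(d_N)\sim1$. For $j\le n$, together with \eqref{eq:frozen}, it shows that $T(s)^{j+k}/s^j$ has comparable values at $s=d_j$ and $s=d_{j+1}$. Hence $T(d_j)\sim t_j$ for all $j$. In particular $-v^\star(y)\sim t_1$.

By Proposition~\ref{prop:pointwise}(3) and (4),
\[
Q_{d_1}\ge cQ_{d_j}\ge c\,\frac{t_j}{d_j}\,\nu_j\otimes\nu_j .
\]
Conversely, let $(\xi_j)$ be the basis dual to $(\nu_j)$. Then $\xi_j\in E_{j-1}$, so \eqref{eq:frozen} gives $Q_{d_1}[\xi_j]\le CQ_{d_j}[\xi_j]\le Ct_j/d_j$. Thus $Q_{d_1}\sim\sum_j(t_j/d_j)\,\nu_j\otimes\nu_j$, and \eqref{eq:restrict} completes the proof.
\end{proof}

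\section{Regularity of the free boundary}\label{sec:free}

\subsection{General convex bodies}
If the supremum defining $u(x)$ is attained at $y\in P$, then $x=\nabla v(y)$ and $u(x)=v^\star(y)<0$. If it is attained at $y\in\del P$, then $x-\nabla v(y)$ is an outer normal at $y$. In that case $u(x)=(x-\nabla v(y))\cdot y\ge0$, with equality only for $x=\nabla v(y)$. So $\Omega=\nabla v(P)$ and $\del\Omega=\nabla v(\del P)$. Taking $\lambda=1/v$ in \eqref{eq:grad} gives
\begin{equation}\label{eq:level}
\psi\big(c_0m(x,-u(x))\big)=(m-1)c_0\qquad\text{for }x\in\ol\Omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:free}(1)]
Since $v$ is uniformly convex, $\nabla u$ is Lipschitz on $\R^n$. Also $|\nabla u|\ge1/R$ on $\del\Omega$. This gives the $C^{1,1}$ regularity, the upper bound in \eqref{eq:convexity} and the lower bound in \eqref{eq:trace}.

For $y\ne y_0$, let $Y_p=(y_0,1)/v(y_0)$ and $Y_q=(y,1)/v(y)$. Then $\zeta:=X_q-X_p=c_0m(x-x_0,0)$. By Lemma~\ref{lem:sections}(1) and \eqref{eq:level},
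\[
h:=\rho(p,q)\sim\psi^p(\zeta)=-Y_p\cdot\zeta\sim y_0\cdot(x_0-x)\sim\dist(x,T_{x_0}\del\Omega).
\]
We have $h\le C$ and $\|\cdot\|_{p,1}\sim\|\cdot\|_{o,1}\sim|\cdot|$. Write $\tau=\tau_p(h)$. By \eqref{eq:lower} and \eqref{eq:key},
\[
B_{c\sqrt h}\subset\widehat S^*_h\subset B_{C\tau}.
\]
The set $\widehat S^*_h$ also contains $\zeta\perp e$ and a vector with last coordinate $\tau$. Hence $|\zeta|\le C\tau$ and $|\widehat S_h^*|\ge c\tau|\zeta|h^{\frac{n-1}2}$. Since $\tau^k|\widehat S^*_h|^2\sim h^{n+1}$, we conclude that
\[
|\zeta|^{k+4}\le C\tau^{k+2}|\zeta|^2\le Ch^2 .
\]
This is the lower bound in \eqref{eq:convexity}. Adding the same bound with the two points exchanged gives $c|x-x_0|^{2+\frac k2}\le(y-y_0)\cdot(x-x_0)$, and \eqref{eq:trace} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(2)]
In this proof constants may depend on $y_0$. Let $P$ be a polytope, and let $y_0$ lie in the relative interior of a face $\{\ell_1=\ell_2=0\}$ of codimension two. Put $Y_p=(y_0,1)$. Theorem~\ref{thm:polytope} at $y_0/(1+s)$ gives $T(s)\sim s^{\frac2{k+2}}$ for small $s$.

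Take $y$ in the facet $\{\ell_1=0\}$ with $|y-y_0|\sim\ell_2(y)=\eps$ small. Put $Y_q=(y,1)$, and define $s$ by $\rho(p,q)=h(s)$. By \eqref{eq:normal}, $\eps\le\|\nu_2\|^*_{h(s)}\le Cs$. Therefore
\[
|x-x_0|\ge c|X_q-X_p|\ge c\,h(s)/\eps\ge c\,\eps^{\frac2{k+2}} .
\]
So the exponent $\frac2{k+2}$ is optimal. The exponent $2+\frac k2$ is then optimal as well, since a smaller one would improve \eqref{eq:trace}.

Next let $(z_j)$ be dense in the unit sphere, and let $P$ be the unit ball of the norm $\sum_j2^{-j}\dist(y,\R z_j)$. Let $y_0\in\del P\cap\R z_j$ and $Y_p=(y_0,1)/v(y_0)$. The subdifferential of the norm at $y_0$ contains a disc of dimension $n-1$. So the vectors $\nu\in\mathcal N$ with $\nu\cdot Y_p=0$ span $Y_p^\perp$.

If $\eta$ is tangent to $\del\Omega$ at $x_0$, then $\zeta=(\eta,0)$ lies in $Y_p^\perp$. By \eqref{eq:normal} and Lemma~\ref{lem:mono}, $\|\zeta\|^*_h=O(h^{1-a})$ as $h\to0$. Lemma~\ref{lem:sections}(2) then gives $\psi^p(s\zeta)=O(|s|^{1/a})=o(s^2)$. By \eqref{eq:level}, $\psi(\cdot,0)$ is a multiple of a power of the gauge of $\Omega$. Thus, if $\del\Omega$ is $C^2$ near $x_0$, its second fundamental form vanishes at $x_0$. Such points are dense in $\del\Omega$. So any open $C^2$ piece of $\del\Omega$ would be flat, contrary to \eqref{eq:convexity}.
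\end{proof}

\subsection{Polytopes}
We adapt the Evans-Krylov argument \cite[Section 17.4]{GT}, using the tangential second derivatives of both $\varphi$ and $\psi$. Suprema and oscillations of second derivatives are taken over interior points.

\begin{lem}\label{lem:osc}
Let $P$ be a polytope. There is $\alpha>0$ such that $\osc_{D_h(p)}D^2\psi\le Ch^\alpha$ for $h\le1$, uniformly for $p$ in a bounded subset of $\del\Gamma$.
\end{lem}
\begin{proof}
\emph{Step 1: coordinates.} Let $0<s_0<s_1\le1$ be such that no $\nu_i\cdot Y_p$ lies in $(s_0,s_1)$. Let $W$ be the span of the $\nu_i$ with $\nu_i\cdot Y_p\le s_0$, and let $E=W^\perp$. Fix a complement $E'$ of $E$ that contains $e$ and depends only on $E$. Choose coordinates $y''$ on $E$ in which $Q_{s_1}|_E$ is the identity, and orthonormal coordinates $y'$ on $E'$ with $e$ as a basis vector. Let $(x'',x')$ be the dual coordinates, so that $t$ is one of the coordinates $x'$. By Proposition~\ref{prop:pointwise}(2), (4) and Lemma~\ref{lem:face},
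\begin{equation}\label{eq:blocks}
Q_s[(y'',y')]\sim|y''|^2+\frac{T(s)}s|y'|^2\qquad\text{for }s_0\le s\le s_1 .
\end{equation}
Consider the blocks $M=\varphi_{y''y''}$, $A=\psi_{x''x''}$ and $G=\psi_{x''x'}$. Block inversion gives
\begin{equation}\label{eq:schur}
A-M^{-1}=G(\psi_{x'x'})^{-1}G^T\ge0 .
\end{equation}
Put $h_0=h(s_0)$ and $h_1=\theta_0h(s_1)$. Proposition~\ref{prop:pointwise}(3) gives $A\le CI$ on $D_{h(s_1)}$, and Lemma~\ref{lem:face} gives $M\le CI$ on $D_{h_1}$. Let $\omega(h)$ be the diameter of the set of all values of $A$ and $M^{-1}$ on $D_h$. We will show that
\begin{equation}\label{eq:omega}
\omega(h_0)\le C(s_0/s_1)^\alpha .
\end{equation}
If $E=0$ there is nothing to prove.

Let $\eps$ and $\theta$ be small constants, fixed below. Choose a finite $\eps$-net of the unit sphere of $\R^{\dim E}$ containing the coordinate vectors. Let $f$ range over the functions $A[\zeta]$ and $M[\zeta]$ with $\zeta$ in the net, and put $\bar f(h)=\sup_{D_h}f$. Let $(\psi^{ij})$ and $(\varphi^{ij})$ be the inverse Hessians. The operator
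\[
\mathcal L=\psi^{ij}\del_{X_i}\del_{X_j}=t^{-k}\del_{X_i}\big(t^k\psi^{ij}\del_{X_j}\big)=\varphi^{ij}\del_{Y_i}\del_{Y_j}+\frac kt\,e\cdot\nabla_Y
\]
is the linearization of both equations. Differentiating them twice gives $\mathcal Lf\ge0$. More precisely, $\mathcal LA[\zeta]=\psi^{il}\psi^{jl'}\psi_{ij\zeta}\psi_{ll'\zeta}$.

Fix $h=h(s)\in[h_0/\theta,h_1]$, and replace $\psi$ by $h^{-1}\psi^p(h^{1/2}x'',T(s)x')$. This does not change $A$ or $M$, and we keep the old names for the sets $D_h$. By \eqref{eq:blocks}, Proposition~\ref{prop:pointwise} and Lemmas~\ref{lem:sections} and \ref{lem:mono}, the following hold in the new coordinates, for a fixed $r>0$:
\begin{itemize}
\item $X(D_h)$ contains the half-ball $B_{3r}^+$, on which $ct^kI\le D^2\psi\le CI$;
\item $X(D_{\theta h})$ contains $B^+_{c\theta}$, on which $\psi_{x'x'}\le C\theta^{1-2a}I$.
\end{itemize}
There is also a fixed $\delta>0$ such that $D_{\delta h}(q)\subset D_{h/2}(p)$ and $X(D_{\delta h}(q))\subset B_r$ for all $q\in D_{\delta h}(p)$. We require $\theta\le\delta$. For $\gamma$ small in terms of $\theta$, put
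\[
O_1=B_r\cap\{t>r/2\},\qquad O_2=B_r\cap\{t>2\gamma\},\qquad O_3=B_{2r}\cap\{t>\gamma\},
\]
and let $\Delta=\sum_f(\bar f(h)-\bar f(\delta h))$.

\emph{Step 2: a weak Harnack inequality.} The function $F=\bar f(h)-f$ is a non-negative supersolution in $B_{3r}^+$, and $\mathcal L$ is uniformly elliptic where $t>\gamma/2$. Let $\lambda=\inf_{O_3}F$. The interior weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, gives $\int_{O_3}F\le C_\theta\lambda$.

Proposition~\ref{prop:max} extends to $\lambda-F=f+\mathrm{const}$, by dominated convergence of second difference quotients. This function is at most $\lambda$, and it is non-positive on $O_3$. Applying the proposition on $D_{\delta h}(q)$, for interior $q\in D_{\delta h}(p)$, we obtain $\lambda-F(q)\le C\gamma^{k+1}\lambda\le\lambda/2$. Hence $\lambda\le2(\bar f(h)-\bar f(\delta h))$, and
\begin{equation}\label{eq:harnack}
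\sum_f\int_{O_3}(\bar f(h)-f)\le C_\theta\Delta .
\end{equation}

\emph{Step 3: the mixed derivatives.} For each coordinate vector $\zeta$ of $x''$ we have $\mathcal LA[\zeta]\ge c|D^2\psi_\zeta|^2$. Multiply by $t^k$ and by a cutoff function supported in $O_3$ and equal to $1$ on $O_2$. Integrating by parts twice and using \eqref{eq:harnack} gives $\int_{O_2}|DG|^2\le C_\theta\Delta$.

By \eqref{eq:schur}, $|G|^2\le C\theta^{1-2a}\omega(h)$ on $B^+_{c\theta}$, and this set meets $O_2$ in measure at least $c_\theta$. On $O_1$, \eqref{eq:schur} gives $|A-M^{-1}|\le C|G|^2$. The Poincar\'e inequality on the convex set $O_2$ now yields
\[
\int_{O_1}|A-M^{-1}|\le C\int_{O_2}|G|^2\le C\theta^{1-2a}\omega(h)+C_\theta\Delta .
\]

\emph{Step 4: decay.} Combining this with \eqref{eq:harnack}, we find a point $q_0$ over $O_1$ at which
\[
|A-M^{-1}|+\sum_f(\bar f(h)-f)\le\beta:=C\theta^{1-2a}\omega(h)+C_\theta\Delta .
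\]
Put $\beta'=\beta+\eps\omega(h)$. Passing from the net to all unit vectors, we get $A\le A(q_0)+C\beta'I$ and $M\le M(q_0)+C\beta'I$ on $D_h$. Therefore
\[
A(q_0)-C\beta'I\le M^{-1}\le A\le A(q_0)+C\beta'I\qquad\text{on }D_h .
\]
So $\omega(h)\le C(\theta^{1-2a}+\eps)\omega(h)+C_\theta\Delta$, with $C$ independent of $\theta$ and $\eps$. Fixing these two constants small, we obtain $\omega(h)\le C\Delta$.

Let $\Sigma(h)=\sum_f(\bar f(h)-\bar f(h_0))$. For $h_0/\theta\le h\le h_1$ we have shown that
\[
c\,\Sigma(h)\le\omega(h)\le C\big(\Sigma(h)-\Sigma(\delta h)\big)\le C\,\Sigma(h).
\]
Iteration gives $\omega(h)\le C(h/h_1)^\alpha$ in this range. Since $\omega$ is bounded and increasing, and $h_0/h_1\le Cs_0/s_1$, this proves \eqref{eq:omega}.

Return to the original variables. By \eqref{eq:apriori} we have $Q_{s_1}\ge cI$, so a Euclidean unit vector has bounded coordinates $(x'',x')$. On $D_{h_0}$ we have $\psi_{x'x'}\le Ch_0\tau(h_0)^{-2}I\le Ch_0^{1-2a}I$, and hence $|G|\le Ch_0^{\frac12-a}$. As $h_0\le Cs_0$, after decreasing $\alpha$ we obtain
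\[
\osc_{D_{h_0}}D^2\psi\le C(s_0/s_1)^\alpha .
\]
Let $J$ be the number of facets. Given $s<1$, the pigeonhole principle provides an interval $[s_0,s_1]\subset[s,1]$ as in Step 1, with $s_0/s_1=s^{1/(J+1)}$. Also $s^2\le Ch(s)$, because $h(s)/s^2\sim Q_s[e]\ge c$. The lemma follows, with a smaller $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(3)]
We work in a bounded part of $H$, where $D^2\psi\le CI$ by \eqref{eq:apriori}. A half-ball of radius $\eps$ centered at $X_p\in\del H$ lies in $X(D_{C\eps^2}(p))$. By Lemma~\ref{lem:osc}, the oscillation of $D^2\psi$ on it is at most $C\eps^{2\alpha}$.

Let $q$ be an interior point with foot $p$, and let $h=\rho(p,q)$. By Proposition~\ref{prop:pointwise}(2) and \eqref{eq:apriori}, $t_q^{-k}=\det D^2\varphi(Y_q)\ge ct_q^2/h$. Thus $h\ge ct_q^{k+2}$.

Normalize $\widehat S_h^*(p)$ by a linear map, and divide $\psi$ by $h$. By Proposition~\ref{prop:pointwise}, on a ball of fixed radius around $X_q$ we then have $t\sim t_q$ and $D^2\psi\sim I$. The interior Evans-Krylov and Schauder estimates bound the third derivatives at its center. Since $\widehat S^*_h(p)\supset B_{c\sqrt h}$, in the original variables this says that
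\[
|D^3\psi(X_q)|\le Ch^{-1/2}\le Ct_q^{-\frac{k+2}2}.
\]

Now consider two points at distance $\eps\le1$. If both have $t\ge\eps^{\frac1{k+2}}$, the last estimate shows that their Hessians differ by at most $C\eps^{1/2}$. Otherwise both lie in a half-ball of radius $2\eps^{\frac1{k+2}}$. So $D^2\psi$ is H\"older continuous on bounded subsets of $\ol H$. Finally, $\psi_e=1/v\ge c$ on the level set \eqref{eq:level}. Differentiating \eqref{eq:level} twice gives $u\in C^{2,\alpha}(\ol\Omega)$ for some $\alpha>0$. Since $\nabla u\ne0$ on $\del\Omega$, the free boundary is $C^{2,\alpha}$.
\end{proof}

\end{document}
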